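# Nonlinear parabolic stochastic systems in critical spaces: the moment threshold and anomalous critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quasilinear and semilinear systems of order $2m$ on the torus with gradient noise of order $m$, which need not be small, diagonal or coercive. We show that scaling alone does not determine criticality. A second parameter enters: the order $p_*$ at which the moments of the symbol equation stop decaying.

The system is locally well posed in the scaling-critical Besov space of microscopic index $p$ if $p<p_*$. It exhibits norm inflation in probability if $0<p_*<p$. For quasilinear systems the theory reaches the endpoint spaces $B^{d/q}_{q,p}$ with $p\le 1$.

With additive noise the threshold also moves the critical exponent. Suppose that the leading coefficients are constant, $p_*>1$, and the additive noise has regularity $\gamma>0$. Then a nonlinearity of degree $h$ admits a local solution if $\frac{\gamma}{2m}+\frac1h>\frac1{p_*}$, and admits no weak solution if the inequality is reversed. Power counting classifies all of these nonlinearities as subcritical.

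The proofs rest on a stochastic maximal regularity estimate for all $0<p<p_*$, in spaces where each dyadic frequency has its own time grid.

## 1. Introduction

This article concerns systems for an $\mathbb R^N$-valued unknown on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$:

$$du=\big(A(u)u+F(u)\big)\,dt+\sum_{n\ge1}\big(B_n(u)u+G_n(u)\big)\,dw^n,\qquad u(0)=u_0. \tag{1.1}$$

Here the $w^n$ are independent Brownian motions, and

$$A(u)v=\sum_{|\alpha|=2m}a_\alpha(x,u)\partial^\alpha v,\qquad B_n(u)v=\sum_{|\alpha|=m}b_{n\alpha}(x,u)\partial^\alpha v .$$

Agresti and Veraar [AV22a, AV22b] built a local theory for such problems in critical spaces, following the deterministic theory of [PSW18]. Its main hypothesis is stochastic maximal $L^p$-regularity of $(A,B)$ for some $p\ge2$. The same $p$ is the microscopic index of the space $B^s_{q,p}$ of initial data.

A local solution need not have any moments, so it is not evident that a moment condition should matter for the nonlinear problem. We show that it does, and we identify the condition.

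Freeze the coefficients at $(x,y)\in\mathbb T^d\times\mathbb R^N$. For $\xi\in\mathbb R^d$, let the matrix $\Phi_t(\xi)$ solve the *symbol equation*

$$d\Phi=\sum_{|\alpha|=2m}a_\alpha(x,y)(i\xi)^\alpha\Phi\,dt+\sum_{n}\sum_{|\alpha|=m}b_{n\alpha}(x,y)(i\xi)^\alpha\Phi\,dw^n,\qquad \Phi_0=I. \tag{1.2}$$

Define

$$\Lambda(p,x,y,\xi)=\lim_{t\to\infty}\frac1t\log\mathbb E|\Phi_t(\xi)|^p,$$

$$p_*(u)=\sup\{p>0:\Lambda(p,x,u(x),\xi)<0\ \text{ for all }x\text{ and all }|\xi|=1\},$$

with $\sup\emptyset=0$. We write $p_*$ if the leading coefficients do not depend on $u$. Our results are the following.

- If $p<p_*(u_0)$, then (1.1) is locally well posed in the scaling-critical space $B^s_{q,p}$ (Theorem 4.2). Exponents $p<2$ are allowed. For quasilinear systems $s=d/q$ and $p\le1$.
- If $0<p_*(u_0)<p$, then well-posedness in $B^s_{q,p}$ fails by norm inflation, whatever the nonlinearity (Theorem 4.3).
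- In the presence of rough additive noise, $p_*$ determines a critical degree of the nonlinearity, above which there is no weak solution (Theorem 5.1).

### 1.1. Criticality

Critical spaces are usually found by scaling. The gradient noise in (1.1) is scale invariant, so it is invisible to this procedure. The same holds for the power counting behind the notion of subcriticality in [Ha14].

In [AV22a] the index $p$ of the critical space is essentially free. For rough noise without a gradient term, the local theory of [AGV26] is likewise governed by scaling.

The effect that scaling misses is the following. During its natural lifetime $2^{-2mj}$, a wave of frequency $2^j$ is amplified by a factor $X$ with probability roughly $X^{-p_*}$.

- An initial datum provides one such trial at each dyadic scale. This is why the microscopic index matters.
- An additive noise provides $2^{2mj}$ trials at scale $j$ in unit time. This costs $2m/p_*$ derivatives and changes the critical exponent.

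### 1.2. Stochastic maximal regularity

For real scalar equations of second order, Krylov's parabolicity condition [Kr99] gives $p_*=\infty$. The closest earlier work is that of Brzeźniak and Veraar [BV12]. For explicit linear model equations they found a sharp $p$-dependent condition for well-posedness in $L^p(\Omega)$, $p>1$. Sufficient conditions for linear systems, with $p\ge2$, are given in [KL13, DLZ20, PV19, AV24]. The survey [AV25] describes the nonlinear theory built on such estimates.

The function $\Lambda$ is the classical moment Lyapunov exponent [Ar84]. That its zero governs power tails goes back to Kesten [Ke73].

To cover $p<2$ we refine the spaces of Chemin and Lerner [CL95]. The block of frequency $2^j$ is measured separately on each time interval of length $2^{-2mj}$, and all these numbers are summed in $\ell^p$. The nonlinear estimates use Meyer's telescoping argument [BCD11, Chapter 2].

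### 1.3. Illustration

Two special cases show the results. They are derived in Section 6.

**Theorem 1.1.**

1. *Let $d\ge3$, $2\le q<d$ and $b\ne0$. The Cahn–Hilliard equation*
$$du+\Delta^2u\,dt=\Delta(u^3-u)\,dt+b\,\Delta u\,dw$$
*is locally well posed in the critical space $B^{d/q-1}_{q,p}(\mathbb T^d)$ if $p<1+2/b^2$. It exhibits norm inflation in this space if $p>1+2/b^2$.*

2. *Let $W$ be a complex cylindrical Brownian motion in $L^2(\mathbb T)$, independent of $w$. For bounded initial data, the Ginzburg–Landau equation with space-time white noise*
$$d\psi=(\partial_x^2\psi-|\psi|^4\psi)\,dt+ib\,\partial_x\psi\circ dw+dW$$
*has a local solution if $b^2<9/10$. If $9/10<b^2<2$, it has no weak solution on any random time interval.*

The classical stochastic parabolicity condition for the second equation is $b^2<1$. So non-existence already occurs for a coercive linear part and a dissipative nonlinearity, in a regime where $b=0$ requires no renormalization.

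### 1.4. Scope

We work on the torus with smooth deterministic coefficients that do not depend on time. In these respects [AV22a] is more general. We do not decide the borderline cases of equality. Theorem 4.3 gives norm inflation rather than non-existence. Theorem 5.1 gives non-existence, but for constant leading coefficients.

**Overview.** Section 2 treats the symbol equation and the function spaces. Section 3 contains the linear theory. Section 4 determines the critical spaces, and Section 5 the critical exponent. Applications are in Section 6.

**Notation.**

- The filtration $(\mathscr F_t)$ satisfies the usual conditions. We write $g\,dw=\sum_ng_n\,dw^n$.
- $\|\cdot\|_q$ is the norm of $L^q(\mathbb T^d)$, or of $L^q(\mathbb T^d;\ell^2)$ for noise coefficients. Matrices carry the operator norm.
- $\underline p=\min\{1,p\}$. The $\underline p$-th powers of all quasi-norms below are subadditive.
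- $\varphi$ is smooth and radial, with $\varphi=1$ for $|\xi|\le5/4$ and $\varphi=0$ for $|\xi|\ge3/2$. We put $P_{\le j}=\varphi(2^{-j}D)$, $P_{\le-1}=0$ and $P_j=P_{\le j}-P_{\le j-1}$.
- $\|u\|_{B^s_{q,p}}=\|(2^{js}\|P_ju\|_q)_{j\ge0}\|_{\ell^p}$.

## 2. Preliminaries

### 2.1. The symbol equation

Picard iteration and Cauchy's formula give a version of $\Phi_t(\xi)$ which is invertible, continuous in $t$ and entire in $\xi\in\mathbb C^d$. The suprema of $|\Phi|$ and $|\Phi^{-1}|$ over bounded sets of $(t,\xi)$ have moments of all orders. For $t\ge t'$, the matrix $\Phi_{t',t}=\Phi_t\Phi_{t'}^{-1}$ is independent of $\mathscr F_{t'}$. For $\lambda>0$,

$$\big(\Phi_{t',\,t'+\lambda^{-2m}t}(\lambda\xi)\big)_{t,\xi}\ \overset{\text{law}}{=}\ \big(\Phi_t(\xi)\big)_{t,\xi}. \tag{2.1}$$

By submultiplicativity, the limit defining $\Lambda$ is an infimum over $t$. Hence $\Lambda$ is upper semicontinuous in all its arguments. It is convex in $p$ and vanishes at $p=0$.

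Compactness now gives two facts for continuous $u$. First, $\Lambda(p,x,u(x),\xi)<0$ for all $x$ and all $\xi\neq0$ exactly when $0<p<p_*(u)$. Second, the set $\{u:p<p_*(u)\}$ is open in $C(\mathbb T^d)$.

**Lemma 2.1 (Heavy tails).** *Let $0<p_*(u)<p_1<\infty$. There are $x_0$, a unit vector $\xi_0$, a constant $C$, and a sequence of pairs $(L,X)$ with $X\to\infty$ and $1\le L\le C\log X$, such that the symbol frozen at $(x_0,u(x_0))$ satisfies*

$$\mathbb P\big(|\Phi_L(\xi_0)|>X\big)\ge X^{-p_1}.$$

*Proof.* At $p=p_*(u)$ we have $\Lambda\ge0$ for some $(x_0,\xi_0)$. At this point $\Lambda<0$ for smaller $p>0$. By convexity, $\lambda:=\Lambda(p')>0$ for a fixed $p'\in(p_*(u),p_1)$. Thus $\mathbb E|\Phi_L(\xi_0)|^{p'}\ge e^{\lambda L}$ for all $L$.

Suppose that the stated bound fails for all $X\ge e^{\lambda L/(2p')}$. Then this moment is at most $e^{\lambda L/2}+p'/(p_1-p')$, which is impossible for large $L$. ∎

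We use the following form of the Burkholder–Davis–Gundy inequality [NVW15, Theorem 4.7]. For $2\le q<\infty$, $0<p<\infty$ and progressive $g$,

$$\mathbb E\sup_t\Big\|\int_0^tg\,dw\Big\|_q^p\le C_{p,q}\,\mathbb E\Big(\int\|g\|_q^2\,dt\Big)^{p/2}.$$

Let $y$ solve $dy=(Ay+f)\,dt+(By+g)\,dw$ in a finite-dimensional subspace of $L^q$ on which $A$ and $B$ have norm at most $K$. Absorbing the linear terms on short intervals gives, for stopping times $\tau\le L$,

$$\mathbb E\sup_{t\le\tau}\|y\|_q^p\le C_{K,L,p,q}\,\mathbb E\Big(\|y(0)\|_q^p+\|f\|^p_{L^1(0,\tau;L^q)}+\|g\|^p_{L^2(0,\tau;L^q)}\Big). \tag{2.2}$$

### 2.2. Function spaces

Fix $p\in(0,\infty)$, $q\in[2,\infty)$ and $s\in\mathbb R$. Let $\mathcal I_j$ be the family of intervals $2^{-2mj}[l,l+1)$, $l\ge0$. Functions on $[0,T)$ are extended by zero. For $r\in[1,\infty]$ and $\mu\in\mathbb R$, put

$$[\phi]_{j,r}=\Big\|\big(|I|^{-1/r}\|\phi\|_{L^r(I)}\big)_{I\in\mathcal I_j}\Big\|_{\ell^p},\qquad \|f\|_{\mathbb A^\mu_r(T)}=\Big\|\big(2^{j\mu}\,[\,\|P_jf\|_q\,]_{j,r}\big)_{j\ge0}\Big\|_{\ell^p}.$$

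The solution space $\mathscr X(T)$ consists of those $v\in\mathbb A^s_\infty(T)$ whose blocks $P_jv$ are continuous on $[0,T]$. The space of forcing terms is

$$\mathscr Y(T)=\mathbb A^{s-2m}_1(T)\times\mathbb A_2^{s-m}(T).$$

Explicitly,

$$\|v\|_{\mathscr X}^p=\sum_j2^{jsp}\sum_{I\in\mathcal I_j}\sup_I\|P_jv\|_q^p,$$

$$\|(f,g)\|^p_{\mathscr Y}=\sum_j2^{jsp}\sum_{I\in\mathcal I_j}\Big(\|P_jf\|^p_{L^1(I;L^q)}+\|P_jg\|_{L^2(I;L^q)}^p\Big).$$

These formulas show that

$$\mathscr X(T)\hookrightarrow C([0,T];B^s_{q,p})\cap L^p(0,T;B^{s+2m/p}_{q,p}).$$

For $v\in\mathscr X(T)$, the map $t\mapsto\|v\|_{\mathscr X(t)}$ is increasing and left continuous. By dominated convergence,

$$\lim_{t\downarrow0}\|v\|_{\mathscr X(t)}=\|v(0)\|_{B^s_{q,p}}. \tag{2.3}$$

Smooth functions of $x$ alone lie in all these spaces. Moreover, $\partial^\alpha$ maps $\mathbb A^\mu_r$ into $\mathbb A_r^{\mu-|\alpha|}$, and the norms increase with $r$ and $\mu$.

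**Lemma 2.2.**

1. *For $j\le k$,*
$$[\phi]_{j,r}\le2^{-2m(k-j)/\max\{p,r\}}[\phi]_{k,r},\qquad[\phi]_{k,r}\le2^{2m(k-j)/\min\{p,r\}}[\phi]_{j,r}.$$
2. *If $r<r'$ and $\varepsilon>0$, the norm of the embedding $\mathbb A^\mu_{r'}(T)\hookrightarrow\mathbb A_r^{\mu-\varepsilon}(T)$ tends to $0$ as $T\downarrow0$.*
3. *For $\chi\in C^\infty(\mathbb T^d)$,*
$$\|\chi f\|_{\mathbb A_r^\mu}\le C_p\|\chi\|_\infty\|f\|_{\mathbb A^\mu_r}+C_\chi\|f\|_{\mathbb A_r^{\mu-1}}.$$

*Proof.* (1) Each interval of $\mathcal I_j$ is a union of $2^{2m(k-j)}$ intervals of $\mathcal I_k$. Compare the $\ell^r$- and $\ell^p$-norms of vectors of this length.

(2) By Hölder's inequality the norm is at most $\sup_j2^{-j\varepsilon}\min\{1,2^{2mj}T\}^{1/r-1/r'}$.

(3) Write $P_j(\chi f)=\chi P_jf+\sum_k[P_j,\chi]P_kf$. For every $M$ we have the commutator bound

$$\|[P_j,\chi]P_kf\|_q\le C_{\chi,M}\,2^{-k-M|j-k|}\|P_kf\|_q.$$

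Take $M$ large and apply (1). ∎

### 2.3. Products and compositions

In this subsection $\theta\ge0$ and $s=d/q-\theta\ge0$. If $\theta=0$ we assume $p\le1$, so that $B^s_{q,p}\hookrightarrow C(\mathbb T^d)$. In both lemmas one factor may be $\ell^2$-valued, and the constants do not depend on $T\le1$.

**Lemma 2.3 (Products).** *Let $h\ge1$, $h\theta\le d$ and $\nu=|\alpha_1|+\dots+|\alpha_h|$. Suppose that*

$$\min\{s,\,d-h\theta\}+\frac{2m}{\max\{p,r\}}>\nu.$$

*Then*

$$\Big\|\prod_{i=1}^h\partial^{\alpha_i}v_i\Big\|_{\mathbb A_r^{\,s-\nu-(h-1)\theta}}\le C\prod_{i=1}^h\|v_i\|_{\mathscr X}.$$

*Proof.* We may assume $h\ge2$ and $\|v_i\|_{\mathscr X}=1$. Choose $\vartheta\in[0,\theta)$, or $\vartheta=0$ if $\theta=0$, such that

$$\frac d{q_0}:=\frac dq+(h-1)\vartheta\le d,\qquad \lambda:=\frac d{q_0}-h\theta>\nu-\frac{2m}{\max\{p,r\}}.$$

This is possible because the supremum of $\lambda$ under the first constraint is $\min\{s,d-h\theta\}$. Bernstein's inequality gives

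$$\|P_{\le k}\partial^\alpha v_i(t)\|_{d/\vartheta}\le C2^{k(|\alpha|+\theta-\vartheta)}.$$

The product equals $\sum_kz_k$, where

$$z_k=\prod_iP_{\le k}\partial^{\alpha_i}v_i-\prod_iP_{\le k-1}\partial^{\alpha_i}v_i.$$

Each $z_k$ is a sum of $h$ products, each containing one factor $P_k\partial^{\alpha_i}v_i$. By Hölder's inequality,

$$\|z_k(t)\|_{q_0}\le C2^{k(\nu-\lambda)}\sum_i2^{ks}\|P_kv_i(t)\|_q.$$

Moreover, $P_jz_k=0$ unless $k\ge j-C$. Bernstein's inequality from $L^{q_0}$ to $L^q$ and Lemma 2.2(1) yield

$$2^{j(s-\nu-(h-1)\theta)}[\|P_jz_k\|_q]_{j,r}\le C\,2^{-(k-j)\left(\lambda-\nu+2m/\max\{p,r\}\right)}\sum_i2^{ks}[\|P_kv_i\|_q]_{k,\infty}.$$

The bracket in the exponent is positive, so we can sum over $k$ in $\ell^p$. ∎

For $\theta=0$, the case $r=\infty$, $\nu=0$ shows that $\mathscr X$ is an algebra.

**Lemma 2.4 (Compositions).** *Let $\theta=0$ and let $c$ be smooth on $\mathbb T^d\times\mathbb R^N$. Then $u\mapsto c(\cdot,u)$ is bounded and Lipschitz on bounded subsets of $\mathscr X$.*

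*Proof.* Write $c(\cdot,u)=c(\cdot,0)+\sum_kz_k$, where

$$z_k=c(\cdot,P_{\le k}u)-c(\cdot,P_{\le k-1}u)=m_kP_ku.$$

The multipliers satisfy $\|\partial^\beta m_k\|_\infty\le C_\beta2^{k|\beta|}$, with constants depending on $\|u\|_\infty$. Hence, for every $M$,

$$\|P_jz_k\|_q\le C_M2^{-M(j-k)_+}\|P_ku\|_q.$$

Since $s>0$, Lemma 2.2(1) gives boundedness.

For the Lipschitz bound, write $c(\cdot,u)-c(\cdot,u')=\tilde c(\cdot,u,u')(u-u')$ with $\tilde c$ smooth, and use the algebra property. ∎

## 3. Stochastic maximal $L^p$-regularity for $0<p<\infty$

Consider the linear problem

$$dv=(Av+f)\,dt+(Bv+g)\,dw,\qquad v(0)=v_0, \tag{3.1}$$

with coefficients depending only on $x$. The datum $v_0$ is $\mathscr F_0$-measurable, and $f,g$ are progressive. Equations are understood after testing with smooth functions.

**Theorem 3.1.** *Let $a,b$ be continuous coefficients, and let $0<p<p_*$, $2\le q<\infty$ and $s\in\mathbb R$. There are $\varepsilon_0,C_0>0$ with the following property. For all smooth coefficients $\bar a,\bar b$ which are uniformly $\varepsilon_0$-close to $a,b$, there is $T_0\in(0,1]$ such that (3.1) with coefficients $\bar a,\bar b$ satisfies:*

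1. *If $v_0\in L^p(\Omega;B^s_{q,p})$ and $(f,g)\in L^p(\Omega;\mathscr Y(T_0))$, there is a solution $v\in L^p(\Omega;\mathscr X(T_0))$.*
2. *For every stopping time $\tau\le T_0$, every solution on $[0,\tau]$ with $\mathbb E\|v\|^p_{\mathscr X(\tau)}<\infty$ obeys*
$$\mathbb E\|v\|^p_{\mathscr X(\tau)}\le C_0\,\mathbb E\Big(\|v_0\|^p_{B^s_{q,p}}+\|(f,g)\|^p_{\mathscr Y(\tau)}\Big).$$

We first consider constant coefficients. Let $S_j(t',t)$ be the Fourier multiplier with symbol $\tilde\varphi_j(k)\Phi_{t',t}(k)$. Here $\tilde\varphi_j$ is a smooth dyadic cutoff equal to $1$ on the spectrum of $P_j$. Let $M_j(t',t)$ be the $L^1$-norm of the kernel of $S_j(t',t)$. It bounds this operator on every $L^r$, $1\le r\le\infty$.

**Lemma 3.2.** *Let the coefficients be constant and $0<p<p_*$. There are $C,c>0$ such that, for all $j\ge1$ and $l\ge0$, and also for $j=l=0$,*

$$\mathbb E\sup\big\{M_j(t',t'+t)^p:\ t\in2^{-2mj}[l,l+1]\big\}\le Ce^{-cl}.$$

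*Proof.* The case $j=l=0$ follows from the moment bounds in Section 2.1. Let $j\ge1$. By (2.1) and Poisson summation, it suffices to bound the $C^{d+1}$-norm of $\Phi_t$ on a fixed compact annulus.

For $\xi_0$ in this annulus choose $t_0$ with $\mathbb E|\Phi_{t_0}(\xi_0)|^p<1$. By dominated convergence, $\mathbb E\sup_U|\Phi_{t_0}|^p<1$ for some complex neighbourhood $U$ of $\xi_0$. Independence of increments gives

$$\mathbb E\sup_{t\in[l,l+1]}\sup_U|\Phi_t|^p\le Ce^{-cl}.$$

Cover the annulus by finitely many such neighbourhoods and apply Cauchy's estimates. ∎

*Proof of Theorem 3.1.*

*Step 1: Constant coefficients.* Each Fourier mode of (3.1) solves a linear SDE, which determines it uniquely. We claim that on $[0,1]$,

$$\mathbb E\sum_{I\in\mathcal I_j}\sup_I\|P_jv\|_q^p\le C\,\mathbb E\Big(\|P_jv_0\|_q^p+\sum_{I\in\mathcal I_j}\big(\|P_jf\|^p_{L^1(I;L^q)}+\|P_jg\|^p_{L^2(I;L^q)}\big)\Big). \tag{3.2}$$

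Let $I_l=[t_l,t_{l+1})$ enumerate $\mathcal I_j$. On $I_l$, let $y_l$ solve (3.1) with forcing $(P_jf,P_jg)$ and $y_l(t_l)=0$. Rescale $I_l$ to unit length. By Bernstein's inequality, (2.2) then applies with $K$ independent of $j$. So $\mathbb E\sup_{I_l}\|y_l\|_q^p$ is bounded by a constant times the $l$-th summand on the right of (3.2).

For $t\in I_n$,

$$P_jv(t)=S_j(0,t)P_jv_0+\sum_{l<n}S_j(t_{l+1},t)\,y_l(t_{l+1})+y_n(t).$$

The operator $S_j(t_{l+1},t)$ is independent of $y_l$. By Lemma 3.2,

$$\mathbb E\sup_{t\in I_n}\|S_j(t_{l+1},t)\,y_l(t_{l+1})\|_q^p\le Ce^{-c(n-l)}\,\mathbb E\sup_{I_l}\|y_l\|_q^p.$$

The first term is treated in the same way. Summing this geometric convolution proves (3.2).

Multiply (3.2) by $2^{jsp}$ and sum over $j$. This gives (1). For (2), note that on $[0,\tau]$ the solution agrees with the one for the forcing $1_{[0,\tau)}(f,g)$.

*Step 2: Nearly constant coefficients.* Let $\bar a,\bar b$ be smooth and $\varepsilon$-close to constant coefficients with operators $A^0,B^0$ as in Step 1. By Lemma 2.2(2) and (3), for $t\le T$,

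$$\big\|\big((\bar A-A^0)v,(\bar B-B^0)v\big)\big\|_{\mathscr Y(t)}\le\big(C\varepsilon+o(1)\big)\|v\|_{\mathscr X(t)}\qquad(T\downarrow0).$$

The constant $C$ does not depend on $\bar a,\bar b$. Choose $\varepsilon$ small in terms of the constant of Step 1, and then $T$ small. A Neumann series gives (1), and absorption gives (2). The resulting constant depends only on $A^0,B^0$.

*Step 3: Localization.* Cover $\mathbb T^d$ by finitely many open sets $O_i\ni x_i$ on which $a,b$ are $\varepsilon_i/2$-close to their values at $x_i$. Here $\varepsilon_i$ comes from Step 2 for these values. Put $\varepsilon_0=\min_i\varepsilon_i/2$.

Take $\chi_i\in C_c^\infty(O_i)$ with $\sum_i\chi_i^2=1$. Take $\zeta_i\in C_c^\infty(O_i;[0,1])$ equal to $1$ near the support of $\chi_i$. Step 2 applies to the coefficients

$$a(x_i)+\zeta_i\,(\bar a-a(x_i)),\qquad b(x_i)+\zeta_i\,(\bar b-b(x_i)).$$

If $v$ solves (3.1), then $\chi_iv$ solves the $i$-th problem with forcing

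$$\big(\chi_if-[\bar A,\chi_i]v,\ \ \chi_ig-[\bar B,\chi_i]v\big).$$

The commutators have lower order. By Lemma 2.2 their norm from $\mathscr X(t)$ to $\mathscr Y(t)$ is $o(1)$ as $t\downarrow0$. Since $v=\sum_i\chi_i(\chi_iv)$, absorption gives (2), with $C_0$ depending only on $a,b$ and the partition.

For (1), let $v_i$ solve the $i$-th problem with data $\chi_i(v_0,f,g)$. Then $\sum_i\chi_iv_i$ solves (3.1) up to commutator terms of the same kind. A Neumann series removes them for small $T_0$. ∎

## 4. Local existence results

### 4.1. Assumptions on the nonlinearities

All coefficients are smooth, and the noise coefficients are smooth with values in $\ell^2$. The number $\theta$ describes the scaling $u\mapsto\lambda^\theta u(\lambda^{2m}t,\lambda x)$. We assume one of the following two hypotheses.

**(Q) Quasilinear case.** Here $\theta=0$. The map $F$ is a finite sum of terms

$$c(x,u)\,\partial^{\alpha_1}u_{i_1}\cdots\partial^{\alpha_h}u_{i_h},\qquad h\ge0,\quad|\alpha_l|\ge1,\quad\sum_l|\alpha_l|\le2m.$$

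The last inequality is strict if $h=1$.

**(S) Semilinear case.** Here $\theta>0$, and $a,b$ do not depend on $u$. The map $F$ is a finite sum of terms

$$\partial^\beta\big(c(x)\,u_{i_1}\cdots u_{i_h}\big),\qquad h\ge 0,\quad h\theta\le d,\quad|\beta|+(h-1)\theta\le2m.$$

The last inequality is strict if $h=1$.

In both cases $G$ has the same form as $F$, with $2m$ replaced by $m$.

We call $(q,p)$ *admissible* if $2\le q<\infty$, $0<p<\infty$ and $s:=d/q-\theta\ge0$. In case (Q) we also require $p\le1$. The space $B^s_{q,p}$ is then the scaling-critical space. Let

$$\mathcal O=\{u\in B^s_{q,p}:p<p_*(u)\}.$$

This set is open.

**Definition 4.1.** A *local solution* of (1.1) is a pair $(u,\sigma)$ consisting of a stopping time $\sigma$ and an adapted $\mathcal O$-valued process $u$ on $[0,\sigma)$. We require that, for some stopping times $\sigma_n\uparrow\sigma$, almost surely $u\in\mathscr X(\sigma_n)$ and (1.1) holds on $[0,\sigma_n]$. A local solution is *maximal* if it extends every local solution.

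The terms of (1.1) are well defined by Lemmas 2.3 and 2.4.

### 4.2. Statement of the main results

**Theorem 4.2 (Well-posedness below the threshold).** *Assume (Q) or (S), and let $(q,p)$ be admissible.*

1. *(Existence and uniqueness) Every $\mathscr F_0$-measurable $u_0:\Omega\to\mathcal O$ has a maximal local solution $(u,\sigma)$, and $\sigma>0$ a.s.*
2. *(Regularity) Almost surely,*
$$u\in C([0,\sigma);B^s_{q,p})\cap L^p_{\rm loc}([0,\sigma);B^{s+2m/p}_{q,p}).$$
3. *(Continuous dependence) For $u_*\in\mathcal O$ and $\varepsilon>0$ there are a neighbourhood $U$ of $u_*$ and $T,C>0$ with the following property. For all $u_0,u_0'\in U$, both solutions exist up to a stopping time $\tau$ with $\mathbb P(\tau<T)\le\varepsilon$, and*
$$\mathbb E\|u-u'\|_{\mathscr X(\tau)}^p\le C\|u_0-u_0'\|_{B^s_{q,p}}^p.$$

Solutions starting from smooth data exist as soon as $p_*>0$. The next result shows that they are not controlled by the critical norm when $p>p_*$.

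**Theorem 4.3 (Norm inflation above the threshold).** *Assume (Q) or (S). Let $2\le q<\infty$ with $s=d/q-\theta>0$. Let $\bar u$ be smooth and $0<p_*(\bar u)<p<\infty$. Fix an admissible pair $(\tilde q,\tilde p)$ with $\tilde q>q$ and $\tilde p<p_*(\bar u)$.*

*Then for every $\varepsilon>0$ there is a smooth $u_0$ with $\|u_0-\bar u\|_{B^s_{q,p}}\le\varepsilon$ whose maximal solution for the exponents $(\tilde q,\tilde p)$ satisfies*

$$\mathbb P\Big(\sup_{t<\sigma\wedge\varepsilon}\|u(t)\|_{B^s_{q,\infty}}>\frac1\varepsilon\Big)\ge1-\varepsilon.$$

### 4.3. Perturbation of a smooth function

Fix $u_*\in\mathcal O$ and a smooth $\bar u$ with $\|\bar u-u_*\|_{B^s_{q,p}}\le1$. Put $\bar A=A(\bar u)$ and $\bar B=B(\bar u)$. For $v=u-\bar u$, equation (1.1) takes the form

$$dv=\big(\bar Av+\bar f+N_1(v)\big)\,dt+\big(\bar Bv+\bar g+N_2(v)\big)\,dw. \tag{4.1}$$

Here $\bar f,\bar g$ are smooth functions of $x$, and $N=(N_1,N_2)$ satisfies $N(0)=0$. Note that $\|(\bar f,\bar g)\|_{\mathscr Y(T)}\to0$ as $T\downarrow0$.

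**Lemma 4.4.** *There are a constant $C_1$ independent of $\bar u$, and a function $\omega$ depending on $\bar u$ with $\omega(0+)=0$, such that the following holds. If $t\le T\le1$ and $\|v\|_{\mathscr X(t)},\|v'\|_{\mathscr X(t)}\le\delta\le1$, then*

$$\|N(v)-N(v')\|_{\mathscr Y(t)}\le\big(C_1\delta+\omega(T)\big)\|v-v'\|_{\mathscr X(t)}.$$

*Proof.* Expand each monomial in $\bar u$ and $v$. In case (Q), keep the coefficient $c(x,\bar u+v)$ as one factor in $\mathscr X$, using Lemma 2.4. The *order* of a resulting term is the number of derivatives falling on $v$ in case (Q). In case (S) it is $|\beta|+(h'-1)\theta$, where $h'\ge 1$ is the number of factors $v$. Let $r=1$ for drift terms and $r=2$ for noise terms. All orders are at most $2m/r$.

*Terms of order $2m/r$.* These contain no derivative of $\bar u$, and at least two factors that vanish with $v$. In the term coming from the principal part, one of these factors is $a_\alpha(x,\bar u+v)-a_\alpha(x,\bar u)$, or its analogue with $b_\alpha$.

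Lemma 2.3 applies. In case (Q) its condition reads $s+2m/r>2m/r$, and in case (S) we have $\nu=0$. So these terms have Lipschitz constant at most $C_1\delta$.

In case (Q) the constant depends on $\|\bar u\|_{\mathscr X(T)}$. By (2.3), this norm is bounded in terms of $u_*$ for small $T$. Larger $T$ can be absorbed in $\omega$.

*Terms of lower order.* Lemma 2.3 still applies with some $r'>r$. Together with Lemma 2.2(3), it shows that these terms are Lipschitz into $\mathbb A_{r'}^{s-2m/r+\varepsilon}$ for some $\varepsilon>0$. By Lemma 2.2(2), their Lipschitz constant into $\mathbb A_r^{s-2m/r}$ tends to zero with $T$. ∎

**Proposition 4.5.** *There are $\delta_0,C>0$, depending on $u_*$, such that every smooth $\bar u$ with $\|\bar u-u_*\|_{B^s_{q,p}}\le\delta_0$ admits $T_1>0$ with the following properties. Let $\delta\le\delta_0$ and $T\le T_1$.*

1. *If $v_0$ is $\mathscr F_0$-measurable and $\|v_0\|_{B^s_{q,p}}<\delta$, then (4.1) has a solution up to a stopping time $\tau\in(0,T]$. It satisfies $\|v\|_{\mathscr X(\tau)}\le\delta$, and*
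$$\mathbb P(\tau<T)\le C\delta^{-p}\Big(\mathbb E\|v_0\|^p_{B^s_{q,p}}+\|(\bar f,\bar g)\|^p_{\mathscr Y(T)}\Big).$$
2. *Two solutions whose norms in $\mathscr X(\tau)$ are at most $\delta$, where $\tau\le T$, satisfy*
$$\mathbb E\|v-v'\|^p_{\mathscr X(\tau)}\le C\,\mathbb E\|v_0-v_0'\|^p_{B^s_{q,p}}.$$

*Proof.* Apply Theorem 3.1 to the coefficients $a(x,u_*(x))$ and $b(x,u_*(x))$. Choose $\delta_0$ so small that the theorem covers $\bar A,\bar B$, and that $\bar u+v_0\in\mathcal O$ whenever $\|v_0\|_{B^s_{q,p}}\le\delta_0$. Decrease $\delta_0$ and choose $T_1\le T_0$ such that

$$C_0^{1/p}\big(C_1\delta_0+\omega(T_1)\big)\le\tfrac12.$$

Then (2) follows from Theorem 3.1(2) and Lemma 4.4 by absorption.

For (1) we iterate along decreasing stopping times. This avoids a cutoff by the quasi-norm, which would not be Lipschitz for $p<1$.

Let $v^0=0$ and $\tau_0=T$. Let $v^{k+1}$ solve the linear problem with datum $v_0$ and forcing $(\bar f,\bar g)+1_{[0,\tau_k)}N(v^k)$. Put

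$$\tau_{k+1}=\tau_k\wedge\inf\{t:\|v^{k+1}\|_{\mathscr X(t)}>\delta\}.$$

By left continuity, $\|v^{k}\|_{\mathscr X(\tau_{k})}\le\delta$ for all $k$. The numbers $D_k=\|v^{k+1}-v^k\|_{\mathscr X(\tau_k)}$ therefore satisfy

$$\mathbb ED_k^p\le2^{-p}\,\mathbb ED_{k-1}^p,\qquad \mathbb ED_0^p\le C_0\Big(\mathbb E\|v_0\|_{B^s_{q,p}}^p+\|(\bar f,\bar g)\|_{\mathscr Y(T)}^p\Big).$$

Define

$$\Sigma(t)=\sum_{k\ge0}\|v^{k+1}-v^k\|^{\underline p}_{\mathscr X(t\wedge\tau_k)}.$$

Then $\mathbb E\,\Sigma(T)^{p/\underline p}\le C\,\mathbb ED_0^p$. If $\Sigma(t)\le\delta^{\underline p}$, induction shows that $\tau_k\ge t$ for all $k$.

By (2.3) and dominated convergence, $\Sigma(0+)=\|v_0\|^{\underline p}_{B^s_{q,p}}<\delta^{\underline p}$. Hence $\tau=\inf_k\tau_k$ is positive almost surely. Markov's inequality gives the bound for $\mathbb P(\tau<T)$.

Finally, $v^k$ converges in $\mathscr X(\tau)$, almost surely and in $L^p(\Omega)$. By Lemma 4.4 the limit solves (4.1). ∎

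### 4.4. Proof of Theorem 4.2

*Step 1: Existence.* Smooth functions are dense in the separable space $B^s_{q,p}$. So $\mathcal O$ is covered by countably many of the open balls with centre $\bar u$ and radius $\delta_0$ from Proposition 4.5. Partition $\Omega$ into $\mathscr F_0$-sets on each of which $u_0$ lies in one such ball. Proposition 4.5(1) on each set gives a local solution with positive lifetime.

*Step 2: Uniqueness.* By (2.3) and Proposition 4.5(2), two local solutions agree up to a positive stopping time.

Let $\tau$ be the first time at which they separate, and suppose that it precedes both lifetimes on an event of positive probability. On this event they take the same value in $\mathcal O$ at time $\tau$. The processes shifted by $\tau$ are again local solutions, because a translate of an interval of $\mathcal I_j$ is covered by two such intervals. So they agree beyond $\tau$, a contradiction.

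*Step 3: Conclusion.* By Step 2, the lifetimes of local solutions form a family closed under pairwise maxima. Its essential supremum is the limit of an increasing sequence in the family, and is the lifetime of a maximal solution.

Assertion (2) is the embedding in Section 2.2. Assertion (3) follows from Proposition 4.5, with $\bar u$ close to $u_*$ and with $U$ and $T$ small. ∎

### 4.5. Proof of Theorem 4.3

Objects with a tilde refer to the exponents $(\tilde q,\tilde p)$, and $\tilde B=B^{\tilde s}_{\tilde q,\tilde p}$. We use Proposition 4.5 for these exponents, with $u_*=\bar u$. The datum will be a sum of wave packets at widely separated frequencies. The packets are tiny in $\tilde B$, which lets us control the nonlinearity.

*Step 1: The packets.* Fix $p_1\in(p_*(\bar u),p)$ and a large number $R$. Take $x_0,\xi_0,L,X$ from Lemma 2.1. Some coordinate vector $e$ satisfies

$$\mathbb P\big(|\Phi_L(\xi_0)e|>X/N\big)\ge X^{-p_1}/N. \tag{4.2}$$

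Put $\kappa=R/X$ and $n=\lceil RX^{p_1}\rceil$. Since $p_1<p$, we can fix $X$ so large that $\kappa n^{1/p}$ is as small as we wish.

Let $\chi\neq0$ be a real Schwartz function with compactly supported Fourier transform. Let $\chi_\rho$ be the periodization of $\chi((x-x_0)/\rho)$. Choose $k_j\in\mathbb Z^d$ with $2^{-j}k_j\to\xi_0$, and define

$$\psi_j=2^{-js}\rho^{-d/q}\chi_\rho\cos(k_j\cdot x)\,e,\qquad Z_j(f)=2^{js}\rho^{-d/q'}\int f\,\chi_\rho\,e^{-ik_j\cdot x}\,dx.$$

Put $\eta_j=(2^j\rho)^{d/\tilde q-d/q}$, which tends to $0$ as $j\to\infty$. For small $\rho$, and $j$ large depending on $\rho$, we have $P_j\psi_j=\psi_j$ and $Z_j=Z_j\circ P_j$. Moreover,

$$\|\psi_j\|_{B^s_{q,p}}\lesssim1,\qquad\|\psi_j\|_{\tilde B}\lesssim\eta_j,\qquad Z_j(\psi_j)=c_\rho e\ \text{ with }c_\rho\eqsim1,$$

$$|Z_j(f)|\lesssim\|f\|_{B^s_{q,\infty}},\qquad|Z_j(f)|\lesssim\eta_j^{-1}2^{j\tilde s}\|P_jf\|_{\tilde q}. \tag{4.3}$$

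The implied constants do not depend on $\rho$ or $j$.

*Step 2: Adding one packet.* Let $v,v'$ be solutions from Proposition 4.5 whose data differ by $\kappa\psi_j$. Let $\tau$ be the smaller of their stopping times, and let $D=v'-v$. Then

$$\mathbb E\|D\|^{\tilde p}_{\tilde{\mathscr X}(\tau)}\lesssim(\kappa\eta_j)^{\tilde p}. \tag{4.4}$$

Let $\hat A(x,\xi)$ be the symbol of $\bar A$. Integration by parts gives

$$2^{-2mj}Z_j(\bar AD)-\hat A(x_0,\xi_0)Z_j(D)=2^{js}\rho^{-d/q'}\int m_jD\,e^{-ik_j\cdot x}\,dx,$$

where $m_j\to(\hat A(\cdot,\xi_0)-\hat A(x_0,\xi_0))\chi_\rho$ in $C^\infty$.

This limit has $L^{\tilde q'}$-norm $O(\rho^{1+d/\tilde q'})$. The part of $m_je^{-ik_j\cdot x}$ outside the $j$-th block is $O(2^{-Mj})$ in $C^M$ for every $M$. So for large $j$ the right-hand side is bounded by $C\rho\,\eta_j^{-1}\|D\|_{\tilde B}$. The same argument applies to $\bar B$.

Consequently $y(t)=Z_j(D(2^{-2mj}t))$ solves the symbol equation at $(x_0,\bar u(x_0),\xi_0)$, driven by the Brownian motions $2^{mj}w(2^{-2mj}\cdot)$, with additional forcing terms. By the preceding bound, (4.3) and Lemma 4.4, the drift and noise forcing terms have norms in $L^1$ and $L^2$ of $(0,L\wedge2^{2mj}\tau)$, respectively, at most

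$$C_L\big(\rho+\delta+\omega(T)\big)\,\eta_j^{-1}\|D\|_{\tilde{\mathscr X}(\tau)}.$$

Let $\Phi^{(j)}$ be the solution of the symbol equation for these Brownian motions. From (2.2) and (4.4),

$$\mathbb E\sup_{t\le L\wedge2^{2mj}\tau}\big|y(t)-\kappa c_\rho\Phi_t^{(j)}(\xi_0)e\big|^{\tilde p}\le C_L\,\kappa^{\tilde p}\big(\rho+\delta+\omega(T)\big)^{\tilde p}. \tag{4.5}$$

*Step 3: Superposition.* For $0\le i\le n$, let $v^i$ be the solution with datum $\kappa(\psi_{j_1}+\dots+\psi_{j_i})$. Choose $\rho$ and $\delta$ small, then $T\le\varepsilon$ small, and then successively $j_1\ll\dots\ll j_n$. By Proposition 4.5, all $v^i$ exist on $[0,T]$ with probability as close to $1$ as we wish.

At the time $t_i=L2^{-2mj_i}<T$, split

$$Z_{j_i}(v^n)=Z_{j_i}(v^{i-1})+Z_{j_i}(v^i-v^{i-1})+Z_{j_i}(v^n-v^i).$$

- The first term tends to $0$ almost surely as $j_i\to\infty$. Indeed, $v^{i-1}$ has a smooth datum, so Theorem 4.2 also applies with the exponents $(q,\tilde p)$. By Bernstein's inequality and uniqueness, $v^{i-1}$ is continuous at $t=0$ in $B^s_{q,\tilde p}$.
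- The second term is close in probability to $\kappa c_\rho\Phi_L^{(j_i)}(\xi_0)e$, by (4.5).
- The third term is small in probability, by (4.3) and (4.4), since $\eta_{j_l}\ll\eta_{j_i}$ for $l>i$.

We can therefore arrange that, with probability at least $1-\varepsilon/2$,

$$\big|Z_{j_i}(v^n(t_i))-\kappa c_\rho\Phi_L^{(j_i)}(\xi_0)e\big|\le1\qquad\text{for all }i\le n.$$

The events $E_j=\{|\Phi_L^{(j)}(\xi_0)e|>X/N\}$ all have the probability in (4.2). Each $E_j$ depends only on $w$ up to time $L2^{-2mj}$. By Blumenthal's zero–one law, $E_j$ is asymptotically independent of any fixed event. So the $j_i$ can also be chosen such that

$$\mathbb P\Big(\bigcap_{i\le n}E_{j_i}^c\Big)\le\Big(1-\frac{X^{-p_1}}N\Big)^n+\frac\varepsilon4\le e^{-R/N}+\frac\varepsilon4.$$

Thus, with probability at least $1-3\varepsilon/4-e^{-R/N}$, some $i$ satisfies $\|v^n(t_i)\|_{B^s_{q,\infty}}\ge cR-C$. The constants $c,C$ do not depend on $R$.

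The packets lie in distinct blocks, so $\|v^n(0)\|_{B^s_{q,p}}\lesssim\kappa n^{1/p}$. Taking $R$ large and $u=\bar u+v^n$ completes the proof. ∎

## 5. Rough additive noise and the anomalous critical exponent

Let $A,B$ have constant coefficients. Let $W$ be a cylindrical Brownian motion in $L^2(\mathbb T^d;\mathbb R^N)$, independent of $w$. For $\gamma>0$ put $\nu=\gamma+d/2-m$, and consider

$$du=\big(Au+F(u)\big)\,dt+Bu\,dw+(1-\Delta)^{-\nu/2}\,dW,\qquad u(0)=u_0\in L^\infty(\mathbb T^d). \tag{5.1}$$

The datum is deterministic. For some $h>1$, the function $F:\mathbb R^N\to\mathbb R^N$ satisfies

$$|F(y)-F(y')|\le C\big(1+|y|^{h-1}+|y'|^{h-1}\big)|y-y'|. \tag{5.2}$$

For a parabolic $A$ and $B=0$, the linear equation has spatial Hölder regularity $\gamma-$. In that case (5.1) is locally solvable for every $h$.

A *weak solution* on $[0,\sigma]$ is a progressive process $u$ such that $u$ and $F(u)$ lie in $L^1((0,\sigma)\times\mathbb T^d)$ almost surely. Its Fourier coefficients are required to be continuous in time and to satisfy the Fourier transform of (5.1).

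**Theorem 5.1.** *Assume $p_*>1$ and (5.2).*

1. *If $\frac\gamma{2m}+\frac1h>\frac1{p_*}$, there is a weak solution with $\sigma>0$ and $u\in L^h(0,\sigma;C(\mathbb T^d))$ a.s. Two solutions in this class agree on their common interval.*
2. *If $\frac\gamma{2m}+\frac1h<\frac1{p_*}$ and $|F(y)|\ge c|y|^h-C$ with $c>0$, then every weak solution has $\sigma=0$ a.s.*

Let $z$ solve (5.1) with $F=0$ and $u_0=0$. Let $\mathcal K(u_0,f)$ solve (3.1) with datum $u_0$ and $g=0$. By uniqueness for each Fourier mode, a weak solution satisfies $u=z+\mathcal K(u_0,F(u))$.

**Lemma 5.2.** *If $p_*>1$ and $r\in\{1,\infty\}$, then*

$$\mathbb E\|\mathcal K(u_0,f)\|_{L^h(0,1;L^r)}\le C\big(\|u_0\|_r+\mathbb E\|f\|_{L^1(0,1;L^r)}\big).$$

*Proof.* Variation of constants gives

$$P_j\mathcal K(u_0,f)(t)=S_j(0,t)P_ju_0+\int_0^tS_j(t',t)P_jf(t')\,dt'.$$

By Lemma 3.2 with $p=1$,

$$\mathbb E\|M_j(t',\cdot)\|_{L^h(t',1)}\le C2^{-2mj/h}.$$

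Apply Minkowski's inequality and the independence of $M_j(t',\cdot)$ from $\mathscr F_{t'}$. Then sum over $j$. ∎

The key point is the exact integrability of $z$.

**Proposition 5.3.** *Let $p_*>1$.*

1. *If $\frac\gamma{2m}+\frac1h>\frac1{p_*}$, then $\mathbb E\|z\|_{L^h(0,1;C(\mathbb T^d))}<\infty$.*
2. *If $\frac\gamma{2m}+\frac1h<\frac1{p_*}$, then almost surely $z\notin L^h(0,T;L^1(\mathbb T^d))$ for every $T>0$.*

*Proof of (1).* Choose $1\le p\le h$ with $p<p_*$, and $2\le q<\infty$, such that

$$\gamma>2m\Big(\frac1p-\frac1h\Big)+\frac dq.$$

Regard $W$ as a further sequence of Brownian motions, for which $b_{n\alpha}=0$. Its coefficient $g$ satisfies $\|P_jg\|_q\lesssim2^{j(m-\gamma)}$. By (3.2), on $[0,1]$,

$$\mathbb E\sum_{I\in\mathcal I_j}\sup_I\|P_jz\|_q^p\lesssim2^{2mj-j\gamma p}.$$

Bernstein's inequality and $\ell^p\subset\ell^h$ give

$$\mathbb E\|P_jz\|_{L^h(0,1;L^\infty)}\lesssim2^{j(d/q-2m/h+2m/p-\gamma)},$$

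and this is summable in $j$.

*Proof of (2).* Fix $T>0$. Choose $p_1>p_*$ and $\varepsilon\in(0,\frac1{2m})$ such that

$$(p_1+\varepsilon)\Big(\frac\gamma{2m}+\frac1h\Big)<1-\frac{d\varepsilon}2. \tag{5.3}$$

Take $\xi_0$ and $(L,X)$ from Lemma 2.1, and choose $j$ with $2^{2mj}\eqsim X^{p_1+\varepsilon}$. Since $P_j$ is uniformly bounded on $L^1$, it suffices to show that

$$\|P_jz\|_{L^h(0,T;L^1)}\to\infty\quad\text{in probability as }X\to\infty.$$

*Step 1: There is a window of large amplification.* Measure time in units of $2^{-2mj}$ and frequency in units of $2^j$. Cut the time interval into windows of length $L+2$. In these units, call the window $[0,L+2]$ *good* if the following hold:

- **(a)** For $|\xi|\le2$, we have $|\Phi_{t',1}(\xi)^{-1}|\le C_2$ for all $t'\in[0,1]$, and $|\Phi_{L+1,t}(\xi)^{-1}|\le C_2$ for all $t\in[L+1,L+2]$.
- **(b)** $|\Phi_{1,L+1}(\xi_0)|>X$, and $|\Phi_{1,L+1}(\zeta)|\le X^{C_3}$ for all $\zeta\in\mathbb C^d$ with $|\zeta|\le3$.

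The other windows are treated by translation.

For large $C_2$, each of the two conditions in (a) has probability at least $1/2$. By submultiplicativity,

$$\mathbb E\sup_{|\zeta|\le3}|\Phi_L(\zeta)|\le C^{L+1}.$$

Since $L\le C\log X$, the second condition in (b) fails with probability at most $\frac12X^{-p_1}$ if $C_3$ is large. By Lemma 2.1 and independence, a window is good with probability at least $\frac18X^{-p_1}$.

The windows are independent, and their number is at least $cTX^{p_1+\varepsilon}/\log X$. So a good window exists with probability tending to $1$.

*Step 2: Many frequencies are amplified.* Work in the first good window, and put $\Psi=\Phi_{1,L+1}$. Let $Q$ be the cube with centre $\xi_0$ and side $\rho=X^{-\varepsilon}$. Fix an integer $M>C_3/\varepsilon$.

By (b) and Cauchy's estimates, for large $X$ the function $\Psi$ differs on $Q$ by at most $1$ from its Taylor polynomial $\Pi$ of degree $M-1$ at $\xi_0$.

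We have $2^j\rho\to\infty$, because $\varepsilon<\frac1{2m}$ and $p_1>1$. All norms on polynomials of degree less than $M$ are equivalent. Hence $|\Pi(\xi_0)|^2$ is at most a constant times the mean of $|\Pi|^2$ over $Q\cap2^{-j}\mathbb Z^d$. It follows that

$$\sum_{k\in\mathbb Z^d\cap2^jQ}|\Psi(2^{-j}k)|^2\ge c\,(2^j\rho)^dX^2. \tag{5.4}$$

*Step 3: The Gaussian field is large.* Return to the original units. Let $I$ be the last subinterval of the good window, of length $2^{-2mj}$. It depends only on $w$.

Conditionally on $w$, the vector $P_jz(t,x)$ is centred Gaussian. The symbol of $P_j$ equals $1$ on $2^jQ$, so

$$\mathbb E\big[|P_jz(t,x)|^2\,\big|\,w\big]\ge c\sum_{k\in\mathbb Z^d\cap2^jQ}|k|^{-2\nu}\int_0^t|\Phi_{t',t}(k)|^2\,dt'.$$

For $t\in I$, keep only those $t'$ in the first subinterval of the window. By (a), $|\Phi_{t',t}(k)|\ge C_2^{-2}|\Psi(2^{-j}k)|$ for such $t'$. By (5.4), the conditional variance is at least $\varsigma^2$, where

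$$\varsigma=c\,2^{-j\gamma}X^{1-d\varepsilon/2}.$$

Therefore, for $\eta>0$ and $(t,x)\in I\times\mathbb T^d$,

$$\mathbb P\big(|P_jz(t,x)|\le\eta\varsigma\ \big|\ w\big)\le C\eta.$$

By Fubini's theorem and Markov's inequality, with conditional probability at least $1-2C\eta$ we have $|P_jz|>\eta\varsigma$ on at least half of $I\times\mathbb T^d$. On this event, Hölder's inequality gives

$$\|P_jz\|_{L^h(I;L^1)}\ge c\,\eta\,\varsigma\,|I|^{1/h}\eqsim\eta\,X^{1-\frac{d\varepsilon}2-(p_1+\varepsilon)\left(\frac\gamma{2m}+\frac1h\right)}.$$

The exponent is positive by (5.3). Let $X\to\infty$ and then $\eta\downarrow0$. Finally, let $T$ run through a sequence tending to $0$. ∎

*Proof of Theorem 5.1.* (1) Write $\|\cdot\|_{(t)}$ for the norm of $L^h(0,t;C(\mathbb T^d))$. If $t\le T$ and $\|u\|_{(t)},\|u'\|_{(t)}\le\delta$, then (5.2) and Hölder's inequality give

$$\|F(u)-F(u')\|_{L^1(0,t;L^\infty)}\le C\big(T^{1/h}+\delta\big)^{h-1}\|u-u'\|_{(t)}. \tag{5.5}$$

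Fix $T$ and $\delta$ so small that this constant, multiplied by the one in Lemma 5.2, is at most $1/2$. Put $u^0=0$, $\tau_0=T$, and

$$u^{k+1}=z+\mathcal K\big(u_0,1_{[0,\tau_k)}F(u^k)\big),\qquad\tau_{k+1}=\tau_k\wedge\inf\{t:\|u^{k+1}\|_{(t)}>\delta\}.$$

By Proposition 5.3(1), $\mathbb E\|u^1\|_{(T)}<\infty$. By (5.5) and Lemma 5.2, $\mathbb E\|u^{k+1}-u^k\|_{(\tau_k)}$ decays geometrically. As in Proposition 4.5, $\sigma=\inf_k\tau_k$ is positive almost surely, and the iterates converge to a solution on $[0,\sigma]$.

For uniqueness, cut the common interval at stopping times into pieces of length at most $T$ on which both norms are at most $\delta$. On each successive piece, (5.5) and Lemma 5.2 force the difference to vanish.

(2) Let $u$ be a weak solution on $[0,\sigma]$. Put

$$\tau=1\wedge\sigma\wedge\inf\Big\{t:\int_0^t\|F(u)\|_1\,dt'\ge1\Big\}.$$

Then $\tau>0$ on $\{\sigma>0\}$. The lower bound for $F$ gives $u\in L^h((0,\tau)\times\mathbb T^d)$. On $[0,\tau]$,

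$$z=u-\mathcal K\big(u_0,1_{[0,\tau)}F(u)\big).$$

By Lemma 5.2 with $r=1$, the right-hand side lies in $L^h(0,\tau;L^1)$ almost surely. Proposition 5.3(2) forces $\tau=0$ a.s. ∎

## 6. Applications

### 6.1. Quasilinear equations with nonlinear gradient noise

Consider the real scalar equation

$$du=\Big(\sum_{i,j}a_{ij}(x,u)\partial_{ij}u+F(u)\Big)dt+\sum_n\Big(\sum_jb_{nj}(x,u)\partial_ju+g_n(x,u)\Big)dw^n.$$

Here $F$ is a polynomial of degree at most two in $\nabla u$, with coefficients smooth in $(x,u)$. For the frozen symbol,

$$|\Phi_t(\xi)|=\exp\Big(-t\sum_{i,j}\Big(a_{ij}-\tfrac12\sum_nb_{ni}b_{nj}\Big)\xi_i\xi_j\Big).$$

Thus $p_*(u_0)=\infty$ if Krylov's condition holds along the graph of $u_0$.

Theorem 4.2 gives local well-posedness in $B^{d/q}_{q,1}$ for every $2\le q<\infty$. These scaling-critical spaces together contain all Hölder continuous functions. The corresponding result of [AV22a] on $\mathbb R^d$, with $b$ depending on $u$, uses a trace space embedded in $C^{1+\varepsilon}$. For semilinear equations with gradient nonlinearities at smoothness $d/q$, see [Sa26].

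### 6.2. The Cahn–Hilliard equation

The equation in Theorem 1.1(1) satisfies (S) with $m=2$ and $\theta=1$. Its symbol is

$$\Phi_t(\xi)=\exp\big(-(1+b^2/2)|\xi|^4t-b|\xi|^2w_t\big).$$

Hence

$$\Lambda(p,\xi)=p\,|\xi|^4\Big(\frac{b^2(p-1)}2-1\Big),\qquad p_*=1+\frac2{b^2}.$$

This is the threshold found for the linear equation in [BV12]. Theorems 4.2 and 4.3 give Theorem 1.1(1). In particular, no smallness of the second-order noise is needed, in contrast with the extension indicated in [AV22a]. For the critical theory of this equation see also [BCGKW26].

### 6.3. The Ginzburg–Landau equation

Identify $\mathbb C$ with $\mathbb R^2$, and let $J$ be the rotation by $\pi/2$. The Itô form of the linear part in Theorem 1.1(2) is

$$A=\Big(1-\frac{b^2}2\Big)\partial_x^2,\qquad B=bJ\partial_x.$$

The symbol $ib\xi J$ of $B$ is Hermitian, with eigenvalues $\pm b\xi$. Therefore

$$|\Phi_t(\xi)|=\exp\big(-\xi^2t+|b\xi w_t|\big),\qquad p_*=\frac2{b^2}.$$

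Space-time white noise in dimension one corresponds to $\gamma=1/2$. Let $b^2<2$ and $F(\psi)=\pm|\psi|^{h-1}\psi$. Theorem 5.1 gives a local solution if $b^2<\frac12+\frac2h$, and no weak solution if $b^2>\frac12+\frac2h$.

For $\frac12<b^2<2$ the critical exponent is thus

$$h_*=\frac4{2b^2-1},$$

which varies continuously with the strength of the noise. The case $h=5$ is Theorem 1.1(2).
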